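# A short proof of the classification of derived-discrete graded algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fushimi and Xing extended Vossieck's classification of derived-discrete algebras to locally finite non-positively graded algebras. We give a short, elementary proof of their theorem. A lemma on flags replaces the surface models and the derived equivalence classification of graded gentle algebras. A parity argument in the lattice $D_n$ replaces the theory of noncrossing partitions.

## 1. Introduction

### The theorem

Let $k$ be an algebraically closed field. Modules are right modules, and paths are composed from left to right.

Throughout, $A=kQ/I$ is a connected, locally finite, non-positively graded algebra. Thus $Q$ is a connected quiver with finitely many vertices, each arrow has a degree $|\alpha|\le 0$, the ideal $I\subseteq kQ_{\ge2}$ is homogeneous, and $\dim A^n<\infty$ for all $n$. We write $J$ for the arrow ideal of $A$ and $J^r$ for its powers. As usual, $J\cap A^0$ is the radical of $A^0$. Hence, in each fixed degree, $J^r$ vanishes for large $r$. We allow $\dim A=\infty$, and we allow infinitely many arrows.

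View $A$ as a dg algebra with zero differential. Let $\operatorname{pvd}A\subseteq D(A)$ consist of the dg modules with finite-dimensional total cohomology. Following [V, BPP, FX], $A$ is *derived-discrete* if $\operatorname{pvd}A$ has only finitely many indecomposable objects $X$, up to isomorphism, for each choice of the numbers $\dim H^n(X)e_i$. Every object is a finite sum of indecomposables, so the word "indecomposable" may be dropped.

The pair $(Q,I)$ is *gentle* if:

- at most two arrows start, and at most two end, at each vertex;
- $I$ is generated by paths of length two;
- for each arrow $\alpha$, at most one path $\alpha\beta$ of length two lies in $I$ and at most one lies outside $I$, and likewise for the paths $\beta\alpha$.

A *graded gentle one-cycle algebra* is a graded algebra with a gentle presentation, with homogeneous arrows, whose underlying graph has exactly one cycle. Let $d_+$ be the number of clockwise relations on this cycle minus the sum of the degrees of its clockwise arrows. Define $d_-$ in the same way for the counterclockwise direction. The *graded clock condition* of [KY] is $d_+=d_-$.

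**Theorem** (Fushimi–Xing [FX, Theorem 5.1]). *The algebra $A$ is derived-discrete if and only if*

(a) *it is graded Morita equivalent to a piecewise hereditary algebra of Dynkin type, placed in degree $0$, or*

(b) *it is a graded gentle one-cycle algebra not satisfying the graded clock condition.*

Connectedness is implicit in [FX]. For a disconnected algebra, apply the theorem to each block.

Apart from basic homological algebra, we quote two classical results, both also used in [FX]. They concern a connected basic finite-dimensional **ungraded** algebra $\Lambda$. We say that $\Lambda$ has *type $\Delta$* if it is derived equivalent to the path algebra of a Dynkin quiver of type $\Delta$.

- **(V)** (Vossieck [V].) If $\Lambda$ has Dynkin type, it is derived-discrete. If $\Lambda$ is derived-discrete, it has Dynkin type or is a gentle one-cycle algebra.
- **(AH)** (Assem–Happel [AH], Happel [H].) If $\Lambda$ has type $A_n$, it is gentle and its quiver is a tree.

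### Previous work and what is new

The only earlier proof I know is that of [FX]. For gentle algebras it uses surface models, the derived equivalence classification [O, KY], the derived invariance of discreteness [AMY], and the classification of discrete graded path algebras [F]. For necessity it applies (V) to finite pieces of a covering of $A$. It then excludes type $D$ by a theorem on semi-orthogonal decompositions, proved using the Ingalls–Thomas bijection [IT] and noncrossing partitions of type $D$ [AR].

The contribution of this note is the proof, which keeps the covering and needs none of the other tools just listed.

1. For gentle algebras we show directly that, when $d_+\ne d_-$, every minimal differential has coefficients $0$ and $1$ in a suitable basis. This takes one induction on flags (Sections 3 and 4). No classification of algebras or of indecomposable objects is used.
2. Type $D$ is excluded by divisibility by $2$ in a Grothendieck group (Lemma 7).

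Several ideas have earlier sources. Lemma 1 is a version of the equivalence studied by Yao and Yang [YY]. Lemma 2 is the band-free case of a matrix problem of the kind studied by Nazarova and Roiter. Section 4 borrows the signs of Butler and Ringel [BR], the hereditary overring of Burban and Drozd [BD], and linear relations from the functorial filtration method (compare [BT]). Full descriptions by strings and bands are given in [HKK, OPS]. Lemma 6 is Gabriel's push-down argument in the setting of [KY]. The idea of placing two translates inside one piece of the covering is taken from [FX]. We prove everything we need from these sources.

## 2. Minimal complexes

A *minimal complex* is a dg module $(P,\partial)$ that is finitely generated and projective as a graded module and satisfies $\partial P\subseteq PJ$. Its *top* is the graded $A/J$-module $V=P/PJ$. Choose bases of the spaces $V^ne_i$ and lift them to $P^ne_i$. By Nakayama's lemma the lifts form a *basis* of $P$, meaning that $P=\bigoplus bA$ with each $bA$ a shift of the corresponding $e_iA$.

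The differential of a basis element involves only basis elements of larger degree, so $P$ is homotopically projective. A homotopy equivalence between minimal complexes is bijective on tops, hence is an isomorphism. Thus minimal complexes are isomorphic in $D(A)$ exactly when they are isomorphic as dg modules.

**Lemma 1.** *$A$ is derived-discrete if and only if there are only finitely many isomorphism classes of minimal complexes with any given top.*

*Proof.* Suppose $A$ is derived-discrete. Fix a top $V$, lying in degrees $\ge a$, and let $P,P'$ have top $V$. There are no nonzero maps in $D(A)$ from $P$ to objects with cohomology in degrees $<a$. Therefore
$$\operatorname{Hom}(P,P')\cong\operatorname{Hom}(P,\tau_{\ge a}P')\cong\operatorname{Hom}(\tau_{\ge a}P,\tau_{\ge a}P').$$
So the truncation $\tau_{\ge a}P$ determines $P$. Its dimension and its range of degrees are bounded in terms of $V$, which leaves finitely many possibilities.

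Conversely, let $X$ have cohomology of total dimension $N$, in degrees $[a,b]$. We build a map $P\to X$, starting with $P=0$. Suppose that its cone $C$ has cohomology in degrees $\le n$. Adjoin to $P$ generators of degree $n$ that kill a basis of each $H^n(C)e_i$. The new cone has cohomology in degrees $\le n-1$, and the number of new generators is at most $N+\dim P^{n+1}$.

After the steps $n=b,\dots,a-1$ we have $X\cong\tau_{\ge a}P$. The number of generators of $P$ is bounded in terms of $A,N,a,b$. If $P$ is not minimal, choose a homogeneous $x\in Pe_i$ with $\partial x\notin PJ$. Then $x,\partial x$ are part of a basis, and we factor out the acyclic submodule they generate. Repeating this makes $P$ minimal. Only finitely many tops can occur, so there are only finitely many $X$. ∎

## 3. A lemma on flags

A *flag* in a finite-dimensional space $U$ is a chain $0=F_0\subsetneq\dots\subsetneq F_m=U$. Its *layers* are the quotients $F_a/F_{a-1}$. We regard any finite chain from $0$ to $U$ as a flag by deleting repetitions. A basis is *adapted* to $F$ if each $F_a$ is spanned by basis vectors. It then induces a basis of each layer.

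Consider finitely many finite-dimensional spaces, each carrying two labelled flags, which we call *companions*. Suppose that some layers are *matched* in disjoint pairs. The two layers of a pair belong to different spaces, and an isomorphism between them is given.

A *circuit* is a nonempty cyclic sequence of flags in which each flag has a layer matched with a layer of the companion of the next flag.

**Lemma 2.** *If there is no circuit, the spaces have bases, each adapted to both flags, such that every given isomorphism carries induced basis to induced basis.*

*Proof.* We use induction on the number of spaces. Some flag $G$ has no matched layer. Otherwise we could forever follow a matching and pass to the companion, and this would produce a circuit. Let $U$ be the space of $G$, and let $F$ be its companion.

The images of the subspaces $F_a\cap G_b$ form a flag in each layer $F_a/F_{a-1}$. Whenever this layer is matched with a layer of a flag $E$, transport that flag along the isomorphism and use it to refine $E$. Now delete $U$ and the matchings involving it. The remaining matched layers are unchanged, so there is still no circuit. By induction we obtain bases of the remaining spaces.

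Transporting back gives each matched layer of $F$ a basis adapted to the flag induced by $G$. Choose such a basis in each unmatched layer of $F$ too. Lift every basis vector of $F_a/F_{a-1}$ to $F_a\cap G_b$, with $b$ as small as possible. The lifts form a basis of $U$ adapted to $F$. The number of lifts in $G_b$ is
$$\sum_a\dim\frac{F_a\cap G_b}{F_{a-1}\cap G_b}=\dim G_b,$$
so this basis is also adapted to $G$. ∎

## 4. Gentle algebras

In this section $(Q,I)$ is gentle. The axioms allow us to split each vertex $i$ into two *sides* $i^+,i^-$ and to distribute the ends of arrows between them so that:

- at most one arrow starts, and at most one ends, at each side;
- a path $\alpha\beta$ is nonzero in $A$ exactly when $\beta$ starts at the side where $\alpha$ ends.

Call the resulting quiver $\widehat Q$. Its nontrivial paths are the nontrivial paths of $Q$ that are nonzero in $A$. Thus $A$ is a subalgebra of $\widehat A=k\widehat Q$, with $e_i=e_{i^+}+e_{i^-}$, and both algebras have arrow ideal $J$. A path of $\widehat Q$ is determined by its length and its source, and also by its length and its target.

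A *band* is a closed walk $p_1^{\epsilon_1}\cdots p_m^{\epsilon_m}$ in $Q$, with $m\ge1$ and $\epsilon_j=\pm1$, of the following kind. Its *pieces* $p_j$ are nontrivial paths of $\widehat Q$. Cyclically, each $p_j^{\epsilon_j}$ begins at the side opposite to the one where its predecessor ends. The *weight* of the band is
$$\sum_j\epsilon_j(1-|p_j|).$$

**Proposition 3.** *If there is no band of weight zero, then $A$ is derived-discrete.*

*Proof.* Let $P$ be a minimal complex with top $V$. We find a basis in which each basis element has as differential a sum of at most two terms $cp$, with $c$ a basis element and $p$ a path. There are finitely many nonzero paths of each degree. For a given $V$ there are therefore finitely many such differentials, and Lemma 1 applies.

*Step 1: two flags.* Put $\widehat P=P\otimes_A\widehat A\supseteq P$, so that $\widehat PJ=PJ$. For a side $s$ of $i$, put $M_s=\widehat Pe_s$ and $V_s=Ve_i$. Reduction modulo $J$ gives a surjection $M_s\to V_s$, written $x\mapsto\bar x$. For a path $p\colon s\to t$ of length $r$ in $\widehat Q$, right multiplication by $p$ is an injective map $M_s\to M_t$. It commutes with $\partial$ and has image $\widehat PJ^re_t$.

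Define graded subspaces of $V_s$ by
$$
\begin{aligned}
K_s&=\{\bar x: x\in M_s,\ \partial x=0\},\\
Z^r_s&=\{\bar x: x\in M_s,\ \partial x\in\widehat PJ^r\},\\
B^r_s&=\{\bar y: y\in M_s,\ yp\in\partial\widehat P\}.
\end{aligned}
$$
In the last line $p$ is the path of length $r\ge0$ starting at $s$, and $B^r_s$ is defined only when this path exists. If $yp$ is a boundary, then $\partial y=0$ by injectivity. Together with minimality, this gives
$$0=B^0_s\subseteq B^1_s\subseteq\dots\subseteq K_s\subseteq\dots\subseteq Z^2_s\subseteq Z^1_s=V_s .$$
We have $Z_s^r=K_s$ for large $r$, and also whenever no path of length $r$ ends at $s$. Each space $V^ne_i$ now has two flags, one for each side of $i$.

*Step 2: the matching.* Let $p\colon s\to t$ have length $r\ge1$. Consider the linear relation
$$R_p=\{(\bar x,\bar y): x\in M_t,\ y\in M_s,\ \partial x=yp\}\subseteq V_t\times V_s .$$
Its two projections are $Z^r_t$ and $B^r_s$. Since $\bar y=0$ means $y\in\widehat PJ$, we have $(v,0)\in R_p$ exactly when $v\in Z^{r+1}_t$.

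Write $p=p'\alpha$ with $\alpha$ an arrow. Then $\bar x=0$ means $x=x'\alpha$, where $x'\in M_{s'}$ and $s'$ is the source of $\alpha$. In this case $\partial x=yp$ is equivalent to $\partial x'=yp'$. So $(0,w)\in R_p$ exactly when $w\in B^{r-1}_s$.

Consequently $R_p$ is the full preimage of the graph of an isomorphism
$$\theta_p\colon Z^r_t/Z^{r+1}_t\longrightarrow B^r_s/B^{r-1}_s$$
of degree $1-|p|>0$. Taken degree by degree, these isomorphisms match the $Z$-layers bijectively with the $B$-layers. Matched layers lie in different degrees, hence in different spaces $V^ne_i$. Only the layers $K_s/\bigcup_rB^r_s$ are unmatched.

A circuit would give a band: each matching traverses a path $p$, and passing to a companion switches sides. The circuit returns to its initial degree, so this band would have weight zero. Hence there is no circuit. Choose bases of the spaces $V^ne_i$ as in Lemma 2.

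*Step 3: lifting.* For each basis vector $b\in Ve_i$ and each side $s$ of $i$, we choose a homogeneous lift $b_s\in M_s$. The pair $(b,s)$ belongs to exactly one layer.

- If this layer is unmatched, choose $b_s$ with $\partial b_s=0$.
- The remaining pairs fall into disjoint couples $(b,t),(c,s)$ such that some $\theta_p$ sends the class of $b$ to the class of $c$. Then $(b,c)\in R_p$, so we can choose the two lifts with $\partial b_t=c_sp$. This forces $\partial c_s=0$.

Put $\tilde b=b_{i^+}+b_{i^-}$. Both summands reduce to $b$, so $\tilde b$ differs from any lift of $b$ to $Pe_i$ by an element of $\widehat PJ=PJ$. Thus the $\tilde b$ lie in $P$ and form a basis. Finally, $c_sp=\tilde cp$ when $p$ starts at $s$. So each $\partial\tilde b$ is a sum of at most two terms $\tilde cp$. ∎

**Lemma 4.** *Suppose $Q$ has exactly one cycle. A band of weight zero exists if and only if $d_+=d_-$. In that case, going once around the cycle is such a band.*

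*Proof.* A band never backtracks, even cyclically, because following an arrow by its inverse, or conversely, does not switch sides. So a band runs $u$ times clockwise around the cycle, for some integer $u\ne0$. It is cut into pieces exactly where the cycle switches sides. This happens at the sources and sinks of the cycle and at the middle vertices of its relations.

If there is no such vertex, there are no bands, and the cycle is oriented and has no relations. Its powers are nonzero, so its degree is nonzero by local finiteness. Thus $d_+\ne d_-$.

Otherwise the clockwise cycle is a band. Each piece, read along its arrows, starts either at a source of the cycle or at the middle of a relation with the same orientation. Each source starts one piece of each orientation. So $\sum_j\epsilon_j$ is the number of clockwise relations minus the number of counterclockwise relations. The cycle therefore has weight $d_+-d_-$, and every band has weight $u(d_+-d_-)$ with $u\neq0$. ∎

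**Proposition 5.** *If $(Q,I)$ is gentle with exactly one cycle, then $A$ is derived-discrete if and only if $d_+\ne d_-$.*

*Proof.* If $d_+\ne d_-$, apply Lemma 4 and Proposition 3.

Suppose $d_+=d_-$, and write the cycle as a band $p_1^{\epsilon_1}\cdots p_m^{\epsilon_m}$ of weight zero. Take one generator $b_i=b_ie_i$ for each vertex $i$ at which the cycle is cut. Since the weight is zero, we can assign degrees so that $|b_i|=|b_j|+1-|p|$ for each piece $p\colon i\to j$.

Given scalars $\lambda_p\in k^\times$, define a minimal complex $P_\lambda$ with basis $(b_i)$ by
$$\partial b_j=\sum_{\text{pieces }p\colon i\to j}\lambda_p\,b_ip .$$
Here $\partial^2=0$ because composable pieces have product zero.

An isomorphism $f\colon P_\lambda\to P_\mu$ satisfies $f(b_i)\in c_ib_i+P_\mu J$ with $c_i\in k^\times$, since the cut vertices are distinct. No piece is a subpath of another. Comparing coefficients of $b_ip$ in $f\partial b_j=\partial fb_j$ therefore gives $c_i\lambda_p=\mu_pc_j$. Hence $\prod_l\lambda_{p_l}^{\epsilon_l}$ is an isomorphism invariant. It takes infinitely many values, so $A$ is not derived-discrete by Lemma 1. ∎

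## 5. The covering

We return to an arbitrary $A$ as in Section 1. Let $\widetilde Q$ have vertex set $Q_0\times\mathbb Z$, and an arrow $(i,n)\to(j,n+|\alpha|)$ for each arrow $\alpha\colon i\to j$ and each $n$. The group $\mathbb Z$ acts freely on $\widetilde Q$ by translation, with quotient $Q$.

A *window* is a connected component $W$ of the full subquiver on $Q_0\times[a,b]$, for some integers $a\le b$. With the convention $M(l)^n=M^{n+l}$, put
$$T_W=\bigoplus_{(i,n)\in W}e_iA(-n),\qquad \Lambda_W=\operatorname{End}_{\operatorname{Grmod}A}(T_W).$$
This is an ungraded finite-dimensional algebra, and $e_{(i,n)}\Lambda_We_{(j,m)}=e_iA^{m-n}e_j$.

Degrees are monotone along paths, so $W$ is *convex*: it contains every path of $\widetilde Q$ whose ends lie in $W$. Hence $\Lambda_W=kW/I_W$, where the admissible ideal $I_W$ is spanned by the lifts to $W$ of the homogeneous elements of the spaces $e_iIe_j$. Every finite subset of a connected component of $\widetilde Q$ lies in a window.

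**Lemma 6.** *If $A$ is derived-discrete, so is every $\Lambda_W$.*

*Proof.* Minimal complexes over $\Lambda_W$ correspond to bounded complexes $X$ in $\operatorname{add}T_W$ with $\partial X\subseteq XJ$. Fix the terms $X^j$. Then $\operatorname{Tot}X=\bigoplus_jX^j(-j)$ is a minimal complex over $A$ with fixed top. By Lemma 1, it suffices to show that $\operatorname{Tot}$ is finite-to-one on isomorphism classes of these $X$.

Let $f\colon\operatorname{Tot}X\to\operatorname{Tot}Y$ be an isomorphism with inverse $g$. Write $f=\sum f_r$ and $g=\sum g_r$, where $f_r$ and $g_r$ raise the index $j$ by $r$. Here $r$ ranges over a finite set depending only on the fixed terms.

Let $Y_r$ be the complex with terms $Y^{j+r}(-r)$ and the differential of $Y$. Then $f_r\colon X\to Y_r$ and $g_{-r}\colon Y_r\to X$ are chain maps, and $\sum_r g_{-r}f_r=1$. So $X$ is a direct summand of $\bigoplus_rY_r$. This complex has a finite-dimensional endomorphism algebra. By Krull–Schmidt it has only finitely many summands up to isomorphism. ∎

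**Lemma 7.** *Suppose a window $W'$ contains a window $W$ and a translate $gW$ disjoint from $W$. If $\Lambda_W$ has type $D$ or $E$, then $\Lambda_{W'}$ does not have type $D$.*

*Proof.* The group $K_0(K^b(\operatorname{proj}\Lambda_W))$ is the free abelian group $\mathbb Z^W$ on the vertices of $W$. Its symmetrized Euler form is given on vertices by
$$(x,y)=\dim e_x\Lambda_We_y+\dim e_y\Lambda_We_x.$$
This lattice is a derived invariant, and in type $\Delta$ it is the root lattice of $\Delta$. By the formula, $\mathbb Z^W$ and $\mathbb Z^{gW}$ are isometric sublattices of $\mathbb Z^{W'}$.

Suppose that $\mathbb Z^{W'}$ is isometric to
$$D_n=\Big\{\sum_{a=1}^n z_a\varepsilon_a : z_a\in\mathbb Z,\ \sum_a z_a\text{ even}\Big\},$$
where the $\varepsilon_a$ are orthonormal. The branch vertex of the Dynkin diagram of $\Lambda_W$ and its three neighbours give vectors $\rho,\rho_1,\rho_2,\rho_3\in\mathbb Z^W$ of squared length $2$. The $\rho_l$ are pairwise orthogonal, and $(\rho,\rho_l)=-1$.

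Each of these four vectors has the form $\pm\varepsilon_a\pm\varepsilon_c$ with $a\ne c$. Each $\rho_l$ involves one of the two indices of $\rho$, so two of the $\rho_l$ share an index $a$. Being orthogonal, they are $\pm(\varepsilon_a+\varepsilon_c)$ and $\pm(\varepsilon_a-\varepsilon_c)$ for some $c$. Thus $2\varepsilon_a\in\mathbb Z^W$. Likewise $2\varepsilon_b\in\mathbb Z^{gW}$ for some $b$.

The sum $2\varepsilon_a+2\varepsilon_b$ is divisible by $2$ in $\mathbb Z^{W'}$, because $\varepsilon_a+\varepsilon_b\in D_n$. Its two summands are supported on disjoint subsets of $W'$, so each is divisible by $2$. This gives $\varepsilon_a\in D_n$, which is false. ∎

## 6. Proof of the theorem

**Sufficiency.** Case (b) is Proposition 5. For (a), note that a dg module is a graded module $M$ with a square-zero morphism $M\to M(1)$. A graded Morita equivalence commutes with the shift. It therefore transports dg modules, quasi-isomorphisms, and the graded composition factors of cohomology. So it preserves derived-discreteness, and (V) applies.

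**Necessity.** Let $A$ be derived-discrete. Choose a connected component $C$ of $\widetilde Q$, and let $G\subseteq\mathbb Z$ be its stabilizer. Then $C\to Q$ is a Galois covering of graphs with group $G$.

Complete sets of primitive orthogonal idempotents of $\Lambda_W$ are conjugate. So whenever $\Lambda_W$ is gentle, it has a gentle presentation on the quiver $W$ with the given vertex idempotents.

*Case 1: $G=0$.* Then $C\cong Q$, and its vertices are $(i,h(i))$ for a function $h\colon Q_0\to\mathbb Z$. Each $e_iAe_j$ is concentrated in degree $h(j)-h(i)$. The component $C$ is itself a window, and $\Lambda_C$ is $A$ with its grading forgotten. Lowering the degrees in $Me_i$ by $h(i)$, for each graded module $M$, gives a graded Morita equivalence between $A$ and $\Lambda_C$.

By Lemma 6 and (V), either (a) holds or $\Lambda_C$ is a gentle one-cycle algebra. In the latter case its gentle presentation is a graded presentation of $A$, since every element of $e_iAe_j$ is homogeneous. Proposition 5 then gives (b).

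*Case 2: $G\ne0$.* Now $G$ and $C$ are infinite. For each window $W\subseteq C$, choose a window $W'\subseteq C$ that has more than eight vertices and contains $W$ and a disjoint translate of $W$.

Call a window $W$ *good* if $\Lambda_W$ is gentle and $W$ has at most one cycle. By convexity, a window contained in a good window is good. If $W$ is not good, then $\Lambda_W$ has type $D$ or $E$, by Lemma 6, (V) and (AH).

Suppose some $W\subseteq C$ is not good. Then $W'$ is not good either. Since $W'$ has more than eight vertices, $\Lambda_{W'}$ has type $D$. This contradicts Lemma 7. So every window in $C$ is good.

A cycle in $W$ would give two cycles in $W'$. Thus every window in $C$ is a tree, and so $C$ is a tree. It follows that $\pi_1(Q)\cong G\cong\mathbb Z$, that is, $Q$ has exactly one cycle.

It remains to see that $(Q,I)$ is gentle. Two paths of $Q$ with the same source, target and degree lift to parallel paths in the tree $C$, and hence coincide. So $I$ is spanned by paths. In a window $W\subseteq C$, a path from $x$ to $y$ lies in $I_W$ exactly when $e_x\Lambda_We_y=0$. This condition does not depend on the presentation, so the pair $(W,I_W)$ is itself gentle.

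A failure of the gentle axioms for $(Q,I)$ is witnessed either by three ends of arrows at one vertex, or by a path in $I$ with no subpath of length two in $I$. Either witness would lift to a window in $C$. Hence $(Q,I)$ is gentle with exactly one cycle, and Proposition 5 gives (b). ∎

## References

[AH] I. Assem, D. Happel, *Generalized tilted algebras of type $A_n$*, Comm. Algebra 9 (1981), 2101–2125.

[AMY] T. Adachi, Y. Mizuno, D. Yang, *Discreteness of silting objects and t-structures in triangulated categories*, Proc. Lond. Math. Soc. 118 (2019), 1–42.

[AR] C. Athanasiadis, V. Reiner, *Noncrossing partitions for the group $D_n$*, SIAM J. Discrete Math. 18 (2004), 397–417.

[BD] I. Burban, Yu. Drozd, *On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems*, arXiv:1706.08358.

[BPP] N. Broomhead, D. Pauksztello, D. Ploog, *Discrete triangulated categories*, Bull. Lond. Math. Soc. 50 (2018), 174–188.

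[BR] M. C. R. Butler, C. M. Ringel, *Auslander–Reiten sequences with few middle terms and applications to string algebras*, Comm. Algebra 15 (1987), 145–179.

[BT] R. Bennett-Tennenhaus, *Functorial filtrations for homotopy categories of some generalisations of gentle algebras*, arXiv:1608.08514.

[F] R. Fushimi, *Silting-discrete graded path algebras*, arXiv:2605.23704.

[FX] R. Fushimi, B. Xing, *A classification of derived-discrete graded algebras*, arXiv:2606.15274.

[H] D. Happel, *On the derived category of a finite-dimensional algebra*, Comment. Math. Helv. 62 (1987), 339–389.

[HKK] F. Haiden, L. Katzarkov, M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017), 247–318.

[IT] C. Ingalls, H. Thomas, *Noncrossing partitions and representations of quivers*, Compos. Math. 145 (2009), 1533–1562.

[KY] M. Kalck, D. Yang, *Derived categories of graded gentle one-cycle algebras*, J. Pure Appl. Algebra 222 (2018), 3005–3035.

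[O] S. Opper, *Autoequivalences of Fukaya categories of surfaces and graded gentle algebras*, arXiv:2510.11543.

[OPS] S. Opper, P.-G. Plamondon, S. Schroll, *A geometric model for the derived category of gentle algebras*, arXiv:1801.09659.

[V] D. Vossieck, *The algebras with discrete derived category*, J. Algebra 243 (2001), 168–176.

[YY] L. Yao, D. Yang, *The equivalence of two notions of discreteness of triangulated categories*, Algebr. Represent. Theory 24 (2021), 1295–1312.
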